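\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}

\spnewtheorem{examp}{Example}{\bfseries}{\normalfont}

\newcommand{\Act}{\text{\sc Act}}
\newcommand{\rec}{\mathtt{rec}\,}
\newcommand{\yes}{\mathtt{yes}}
\newcommand{\no}{\mathtt{no}}
\newcommand{\mend}{\mathtt{end}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lab}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of Tight Bounds for Determinizing Monitors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Aceto, Achilleos, Francalanza, Ing\'olfsd\'ottir, and Kjartansson proved that
determinizing a monitor for HML with recursion has a doubly exponential cost.
We give a short, self-contained proof of their theorem, in which both bounds
come from counting one set of traces. The proof uses no auxiliary semantics and
no number theory. It also raises the lower bound from
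$2^{2^{\Omega(\sqrt{n\log n})}}$ to $2^{2^{\Omega(n)}}$, so the worst-case cost
for monitors of size $n$ is $2^{2^{\Theta(n)}}$, already over two actions.
\end{abstract}

\section{Introduction}

A \emph{monitor} reads the actions of a running system and may, at some point,
commit to a verdict about it. Francalanza, Aceto, and Ing\'olfsd\'ottir
\cite{FAI} synthesize monitors from formulae of Hennessy--Milner logic with
recursion ($\mu$HML), writing them as terms built from prefixing, choice, and
recursion. These terms can be nondeterministic. Since a deterministic monitor is
cheaper to run, one wants to know how much larger it has to be.

In \cite{source} (see also \cite{ciaa}), Aceto et al.\ showed that a doubly
exponential increase in size is always sufficient and sometimes necessary. One
exponential comes from the subset construction. The other arises because a term
is a tree: recursion lets it return to an ancestor, but two branches cannot
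share a subterm.

In this paper we give a simpler proof of that theorem. Call a trace
\emph{loop-free} for a monitor if any two of its prefixes are told apart by the
verdicts on some continuation. Up to a constant factor, the number of loop-free
traces is the size of the smallest equivalent deterministic monitor. For a
monitor of size $n$ these traces are shorter than $2^n$, which gives the upper
bound. For the lower bound we use a monitor of linear size that acts as an
$n$-bit shift register. By the birthday bound, a random input of length
$2^{n/2}$ is likely never to repeat the contents of the register, and each input
without a repetition gives a loop-free trace.

\paragraph{Overview:}
Section~\ref{sec:background} recalls the definitions, describes the earlier
proof and the ideas that we borrow, and states the theorem.
Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} the
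lower bounds. Section~\ref{sec:conclusions} compares the two proofs and their
bounds. None of our proofs depends on a cited result.

\section{Background}
\label{sec:background}

We work in the setting of \cite{source,FAI}.

\subsection{Basic Definitions}

\subsubsection{Monitors}
Fix a finite nonempty set $\Act$ of actions and a silent action
$\tau\notin\Act$. The number $k=|\Act|$ is treated as a constant. A \emph{trace}
is a word in $\Act^*$, the empty trace is $\epsilon$, and $s\sqsubseteq t$ means
that $s$ is a prefix of $t$, possibly $\epsilon$ or $t$ itself.

\begin{definition}
A monitor is a closed term of the grammar
\[
 m ::= v \mid \alpha.m \mid m+m \mid \rec x.m \mid x,
 \qquad v ::= \yes \mid \no \mid \mend,
\]
where $\alpha\in\Act$ and $x$ is a variable. The terms $v$ are the verdicts. The
size $|m|$ is the number of nodes in the syntax tree of $m$.
\end{definition}

Transitions are generated by the following rules, where $\alpha\in\Act$,
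$\mu\in\Act\cup\{\tau\}$, and $i\in\{1,2\}$:
\[
 v\xrightarrow{\alpha}v, \qquad
 \alpha.m\xrightarrow{\alpha}m, \qquad
 \rec x.m\xrightarrow{\tau}m[\rec x.m/x], \qquad
 \frac{m_i\xrightarrow{\mu}m'}{m_1+m_2\xrightarrow{\mu}m'}.
\]
The \emph{labeled transition system} (LTS) of $m$ has as states the monitors
reachable from $m$. We write $m\xRightarrow{t}m'$ if some sequence of
transitions from $m$ to $m'$ spells $t$ once its $\tau$'s are deleted, and we
put
\[
 V_m(t)=\{v\in\{\yes,\no\}\mid m\xRightarrow{t}v\}.
\]
Monitor $m$ \emph{accepts} $t$ if $\yes\in V_m(t)$, and it is \emph{conflicting}
if $|V_m(t)|>1$ for some $t$. Two monitors are \emph{equivalent}, written
$m\sim m'$, if $V_m=V_{m'}$.\footnote{One may also record $\mend$ in $V_m$, with
conflict and equivalence defined accordingly. Section~\ref{sec:upper} then
applies unchanged, and our lower bounds concern only accepted traces.}

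\subsubsection{Determinism}
In a deterministic monitor, the summands of every choice must be prefixed by
distinct actions. We express this by a grammar.

\begin{definition}\label{def:det}
A monitor is deterministic if it is generated by
\[
 d ::= v \mid x \mid \rec x.d \mid \textstyle\sum_{\alpha\in A}\alpha.d_\alpha
 \qquad(\emptyset\neq A\subseteq\Act).
\]
\end{definition}

We use three facts that can be read off the transition rules.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item For a verdict $v$ the function $V_v$ is constant, and
 $V_m(t)\subseteq V_m(tz)$ for all $m,t,z$.
\item If the only transition of $m$ is $m\xrightarrow{\tau}m'$, then $m\sim m'$.
\item Let $m=\sum_{\alpha\in A}\alpha.m_\alpha$. Then
 $V_m(\alpha z)=V_{m_\alpha}(z)$ for $\alpha\in A$, and $V_m$ is empty on
 $\epsilon$ and on all traces that start with an action outside $A$.
\end{enumerate}

\begin{examp}
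Over $\Act=\{a,b\}$, the monitor $m_{bb}=\rec x.(a.x+b.x+b.b.\yes)$ accepts the
traces that contain $bb$. It is not deterministic, as two summands start
with~$b$.
\end{examp}

\subsection{Previous Results}

Each formula in the monitorable fragment of $\mu$HML has a monitor that uses at
most one of $\yes$ and $\no$, and the processes that a monitor $m$ accepts or
rejects depend only on $V_m$ \cite{FAI}. Hence determinizing up to $\sim$ yields
deterministic monitors for all these formulae, and the logic plays no further
role here.

Aceto et al.\ obtain their bounds in \cite[Sects.~4 and~5]{source}.\footnote{Our
section numbers and comparisons refer to the arXiv version of \cite{source}.}
They first replace the rule for recursion, and justify this through an
intermediate semantics and a bisimulation. They then translate single-verdict
monitors to automata and back, with upper bound $2^{O(2^n)}$. A further
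reduction handles two verdicts, with bound $2^{2^{O(n)}}$. For the lower bounds
they develop a theory of simple derivations with a pumping lemma. They apply it
to a language $M_n$ that tests the $n$th letter before an end marker, but $M_n$
needs exponentially large monitors even with nondeterminism. Their bound
$2^{2^{\Omega(\sqrt{n\log n})}}$ for determinization therefore uses a second
family, which rests on Chrobak's theorem on unary automata \cite{chrobak} and
thus on the growth of the largest least common multiple of a partition of $n$.
Later work extends the study to parallel monitors \cite{alone}. We know of no
shorter proof for the monitors above, and of no better lower bound.

Several of our ingredients are known. Lemma~\ref{lem:labels} is the usual
closure construction for fixed-point terms (cf.\ \cite{kozen}), and
Lemma~\ref{lem:few} is the subset argument \cite{rabinscott} applied to Nerode's
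equivalence \cite{nerode}. The construction in Proposition~\ref{prp:upper} is
the unraveling along simple paths of \cite[Sect.~4.2]{source}; see also
\cite{milner} for writing finite transition systems as recursive terms.
Proposition~\ref{prp:lower} is a variant of an observation on minimal automata
in \cite[Sect.~6]{source}, which we prove directly. Traces without repeated
windows already underlie the bound for $M_n$ in \cite{source}, where they are
built explicitly. We count them by a union bound that is standard in coding
theory \cite{repeatfree,gabrys}. Our main new step is to realize the shift
register by a monitor of linear size. For this we let one action advance a chain
of states while the other idles, a device familiar from the automata of Meyer
and Fischer \cite{meyerfischer} and of Leung \cite{leung}.

\subsection{The Determinization Theorem}

The three parts below are the three main claims of \cite{source}, the second in
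a stronger form. As noted in \cite[Sect.~5]{source}, conflicting monitors must
be excluded: no deterministic monitor can match $a.\yes+a.\no$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every non-conflicting monitor of size $n$ is equivalent to a deterministic
 monitor of size at most $3k(k+1)^{2^n}=2^{O(2^n)}$.
\item Let $k\geq2$. For every $n\geq1$ there is a monitor $m_n$ of size $5n+16$,
 using two actions and only the verdict $\yes$, such that every deterministic
 monitor accepting the same traces has size at least
 $2^{\lfloor 2^{n/2}\rfloor-2}/k=2^{2^{\Omega(n)}}$.
\item Let $k\geq2$. For every $n\geq1$ there is a deterministic monitor whose
 LTS has $n+1$ states, such that every deterministic monitor accepting the same
 traces has size at least $2^n/k$.
\end{enumerate}
\end{theorem}

\section{A Method for Determinization}
\label{sec:upper}

We first describe the states of a monitor in terms of its syntax tree, and then
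build a deterministic monitor out of loop-free traces.

\subsection{From Monitors to Labeled Trees}

Let $m$ be a monitor. Working down from the root, give each node $u$ of its
syntax tree a \emph{label} $\lab u$: the subterm at $u$, with each free variable
$x$ replaced by the label of its binder, that is, of the nearest node $\rec x$
above $u$. Every label is closed, and the root has label $m$.

\begin{lemma}\label{lem:labels}
Let $u$ be a node, and let $u_1,u_2$ be its children, where they exist.
\begin{enumerate}[label=(\alph*)]
\item If $u$ is a verdict $v$, a prefix $\alpha$, or a $+$, then $\lab u$ is
 $v$, $\alpha.\lab{u_1}$, or $\lab{u_1}+\lab{u_2}$, respectively.
\item If $u$ is a $\mathtt{rec}$ node, the only transition of $\lab u$ is
 $\lab u\xrightarrow{\tau}\lab{u_1}$.
\item If $u$ is a variable, it has the same label as its binder.
\end{enumerate}
Moreover, every monitor reachable from $m$ is a label.
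\end{lemma}

\begin{proof}
Items (a) and (c) hold by definition. In (b), $\lab u=\rec x.p$, where $p$ is
the subterm at $u_1$ with its free variables other than $x$ replaced, so
$p[\lab u/x]=\lab{u_1}$.

For the last claim, we show by induction on the size of $\lab u$ that all its
transitions lead to labels. By (c), we may assume that $u$ is not a variable.
Items (a) and (b) settle verdicts, prefixes, and recursion. A transition of
$\lab{u_1}+\lab{u_2}$ comes from one of the smaller labels $\lab{u_1}$ and
$\lab{u_2}$.
\qed\end{proof}

\subsection{From Loop-Free Traces to Deterministic Monitors}

\begin{definition}
For a monitor $m$, write $s\approx_m t$ if $V_m(sz)=V_m(tz)$ for every trace
$z$. A trace is loop-free for $m$ if no two distinct prefixes of it are related
by $\approx_m$. We denote the number of loop-free traces by $\Pi(m)$.
\end{definition}

These notions depend only on $V_m$, so equivalent monitors have the same
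loop-free traces.

\begin{lemma}\label{lem:few}
The number $r$ of classes of $\approx_m$ is at most $2^{|m|}$, and
$\Pi(m)\leq(k+1)^r$.
\end{lemma}

\begin{proof}
Let $R(t)=\{m'\mid m\xRightarrow{t}m'\}$. As
$V_m(tz)=\bigcup_{m'\in R(t)}V_{m'}(z)$, this set determines the class of $t$.
By Lemma~\ref{lem:labels} it is a set of labels, so $r\leq2^{|m|}$. A loop-free
trace has length less than $r$, and there are at most $(k+1)^r$ such traces.
\qed\end{proof}

\begin{proposition}\label{prp:upper}
Every non-conflicting monitor $m$ is equivalent to a deterministic monitor of
size at most $3k\,\Pi(m)$.
\end{proposition}

\begin{proof}
For a loop-free trace $t$ and an action $\alpha$, let $\delta(t,\alpha)$ be the
shortest prefix of $t\alpha$ in the class of $t\alpha$. It is $t\alpha$ if that
trace is loop-free, and a prefix of $t$ otherwise. For the finitely many
loop-free traces $t$, longest first, define
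\begin{align*}
 D_t&=\begin{cases}
   v & \text{if } V_m(t)=\{v\},\\
   \rec x_t.\sum_{\alpha\in\Act}\alpha.E_{t,\alpha} & \text{if } V_m(t)=\emptyset,
 \end{cases}\\
 \text{where}\quad E_{t,\alpha}&=\begin{cases}
   D_{t\alpha} & \text{if $t\alpha$ is loop-free},\\
   x_{\delta(t,\alpha)} & \text{otherwise.}
 \end{cases}
\end{align*}
Let $d=D_\epsilon$. Each $D_t$ is inserted into $d$ at most once, and then it
lies below $\rec x_s$ for every proper prefix $s$ of $t$. So $d$ is closed, and
it is deterministic by its form. Each $D_t$ adds either one verdict, or one
$\mathtt{rec}$, $k-1$ plus signs, $k$ prefixes, and at most $k$ variables. Hence
$|d|\leq3k\,\Pi(m)$.

For each $D_t$ inserted into $d$, let $d_t$ be the label of its top node. We
show that $V_{d_t}(z)=V_m(tz)$ for all these $t$, by induction on $z$; the case
$t=\epsilon$ is $d\sim m$. If $V_m(t)=\{v\}$, both sides are $\{v\}$, by (F1)
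and because $m$ is not conflicting. Otherwise, Lemma~\ref{lem:labels} and (F2)
give $d_t\sim\sum_{\alpha\in\Act}\alpha.d_{\delta(t,\alpha)}$. By (F3), both
sides are empty for $z=\epsilon$, and for $z=\alpha z'$,
\[
 V_{d_t}(\alpha z')=V_{d_{\delta(t,\alpha)}}(z')
 =V_m(\delta(t,\alpha)\,z')=V_m(t\alpha z'),
\]
using the inductive hypothesis and $\delta(t,\alpha)\approx_m t\alpha$.
\qed\end{proof}

Lemma~\ref{lem:few} and Proposition~\ref{prp:upper} together prove part~1 of
Theorem~\ref{thm:main}.

\begin{examp}
The loop-free traces of $m_{bb}$ are $\epsilon$, $b$, and $bb$. The construction
returns $\rec x_\epsilon.(a.x_\epsilon+b.\rec x_b.(a.x_\epsilon+b.\yes))$.
\end{examp}

\section{Lower Bounds for Deterministic Monitors}
\label{sec:lower}

We show that Proposition~\ref{prp:upper} is optimal up to a constant factor for
every monitor, and then present a small monitor with many loop-free traces.

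\subsection{From Loop-Free Traces to Nodes}

\begin{proposition}\label{prp:lower}
A deterministic monitor $d$ has at most $k\,|d|$ nonempty loop-free traces.
\end{proposition}

\begin{proof}
Parse $d$ by the grammar of Definition~\ref{def:det}, so that a sum
$\sum_{\alpha\in A}\alpha.d_\alpha$ is represented by its top node alone, with
an $\alpha$-edge to each $d_\alpha$. This tree has at most $|d|$ nodes, and they
keep their labels. Let $\tr(u)$ be the trace spelled by the path from the root
to $u$. By Lemma~\ref{lem:labels}, (F2), and (F3), induction along this path
gives
\begin{equation}\label{eq:residual}
 V_{\lab u}(z)=V_d(\tr(u)\,z)\qquad\text{for every trace } z.
\end{equation}

Let $t\beta$ be loop-free, where $\beta\in\Act$. It suffices to find a node $u$
with $\tr(u)=t$. Call a trace $s$ \emph{settled} if $V_d(sz)$ does not depend on
$z$. A settled trace is $\approx_d$-related to all its extensions, so no prefix
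of $t$ is settled. Now take a deepest node $u$ such that $s=\tr(u)$ is a prefix
of $t$.
\begin{itemize}
\item $u$ is not a $\mathtt{rec}$ node, as its child would be deeper and have
 the same trace.
\item $u$ is not a verdict, as $s$ would be settled by \eqref{eq:residual} and
 (F1).
\item $u$ is not a variable. Otherwise its binder $u'$ has the same label, so
 $\tr(u')\approx_d s$ by \eqref{eq:residual}, and loop-freeness forces
 $\tr(u')=s$. The path from $u'$ to $u$ then passes only through $\mathtt{rec}$
 nodes. By Lemma~\ref{lem:labels}(b), $\lab u$ can only go around a cycle of
 $\tau$-transitions and never reaches a verdict, so $s$ would be settled.
\end{itemize}
Thus $u$ is a sum. If $s\alpha\sqsubseteq t$ for some action $\alpha$, then $u$,
being deepest, has no $\alpha$-edge, and $s\alpha$ is settled by
\eqref{eq:residual} and (F3). This is impossible, so $s=t$.
\qed\end{proof}

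\subsection{A Shift Register of Linear Size}

Let $a,b\in\Act$ be distinct and let $n\geq1$. Define
\[
 c_0=b.b.\yes,\qquad c_{i+1}=\rec y.(b.y+a.c_i),\qquad
 m_n=\rec x.(a.x+b.x+b.c_{n+1}).
\]
Then $|c_i|=5i+3$ and $|m_n|=5n+16$. Monitor $c_i$ accepts the traces with a
prefix in $(b^*a)^ibb$. So $m_n$ accepts a trace over $\{a,b\}$ exactly when
that trace has a factor (a contiguous subword) in $b\,(b^*a)^{n+1}\,bb$.

Informally, $b$ sets the first bit of a register, $a$ shifts the register, and
$bb$ tests its last bit. Precisely, if $s\in\{a,b\}^*$ has no factor $bb$ and
$0\leq i\leq n$, then
\begin{equation}\label{eq:test}
 m_n \text{ accepts } s\,a^{n+1-i}\,bb
 \iff
 \begin{array}{l}
  \text{some $b$ in $s$ has exactly $i$ occurrences}\\
  \text{of $a$ to its right in $s$.}
 \end{array}
\end{equation}
Indeed, the only $bb$ in $s\,a^{n+1-i}\,bb$ is the final one. So this trace is
accepted exactly when $s\,a^{n+1-i}$ has a suffix that starts with $b$ and
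contains $n+1$ occurrences of~$a$.

\begin{lemma}\label{lem:many}
Monitor $m_n$ has at least $2^{N-2}$ nonempty loop-free traces, where
$N=\lfloor2^{n/2}\rfloor$.
\end{lemma}

\begin{proof}
Choose bits $w_1,\ldots,w_{N-1}$ independently and uniformly at random. Put
$w_0=1$ and $w_j=0$ for $j<0$. Define a trace $t_w$ and $N$ \emph{windows} by
\[
 t_w=b^{w_0}\,a\,b^{w_1}\,a\cdots a\,b^{w_{N-1}},\qquad
 W_j=(w_{j-1},\ldots,w_{j-n})\quad(0\leq j<N).
\]
The $2^{N-1}$ possible traces $t_w$ are distinct and nonempty, and none has a
factor $bb$. The lemma therefore follows from two claims.

\emph{If the windows are pairwise distinct, then $t_w$ is loop-free.}
Let $s$ be a prefix of $t_w$ with $j$ occurrences of $a$. The right-hand side of
\eqref{eq:test} says that $w_{j-i}=1$ when $1\leq i\leq n$, and that $s$ ends in
$b$ when $i=0$. So the class of $s$ determines $W_j$, hence $j$, and also
whether $s$ ends in $b$. These data identify $s$ among the prefixes of $t_w$.

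\emph{The windows are pairwise distinct with probability at least $1/2$.}
Let $0\leq i<j<N$. If $j\leq n$, then $W_i\neq W_j$, since their $j$th entries
are $w_{i-j}=0$ and $w_0=1$. If $j>n$, then $W_j$ consists of $n$ random bits,
and $W_i=W_j$ requires each such bit $w_l$ to equal the earlier bit
$w_{l-(j-i)}$. Revealing the bits in order of index, we see that this has
probability $2^{-n}$. So some two windows coincide with probability at most
$\binom N2\,2^{-n}\leq1/2$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, parts 2 and 3]
Let $d$ be a deterministic monitor that accepts the same traces as $m_n$.
Replacing $\no$ by $\mend$ in $d$ preserves its size, its determinism, and its
accepted traces, so we may assume that $d\sim m_n$. Then
Proposition~\ref{prp:lower} and Lemma~\ref{lem:many} give $k\,|d|\geq2^{N-2}$,
which is part~2.

For part~3, let $g_0=\yes$ and $g_{i+1}=a.g_i+b.g_i$. Monitor $g_n$ is
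deterministic, and its LTS has the states $g_0,\ldots,g_n$. All $2^n$ traces in
$\{a,b\}^n$ are loop-free for $g_n$, because the shortest continuation that
takes a prefix of length $i$ to acceptance has length $n-i$. As before,
$k\,|d|\geq2^n$ for every deterministic $d$ that accepts the same traces as
$g_n$.
\qed\end{proof}

\section{Conclusions}
\label{sec:conclusions}

By Propositions~\ref{prp:upper} and~\ref{prp:lower}, the smallest deterministic
monitor equivalent to a non-conflicting monitor $m$ has size between
$(\Pi(m)-1)/k$ and $3k\,\Pi(m)$. The rest of the proof consists of estimating
$\Pi$.

This saves work over \cite{source} in four places. Lemma~\ref{lem:labels} lets
us keep the original transition rules, in place of two further semantics and
their equivalence proofs. Working with $V_m$ treats both verdicts at once, so no
reduction to a single verdict is needed. One descent in the syntax tree replaces
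the theory of simple derivations and the pumping lemmata. Finally, the monitors
$m_n$ and a union bound replace Chrobak's theorem, the extraction of a unary
automaton from a monitor, and the encoding of three actions by two.

\paragraph{Summary of Bounds:}
Table~\ref{tab:bounds} compares the results. For its last row, note that
Lemmata~\ref{lem:few} and~\ref{lem:many} give $(k+1)^r\geq2^{N-2}$, where $r$ is
the number of classes of $\approx_{m_n}$. Hence $r=2^{\Omega(n)}$, and a
deterministic finite automaton (DFA) for the traces accepted by $m_n$ must send
traces from different classes to different states. We have not tried to optimize
the constant in the top exponent of $2^{2^{\Theta(n)}}$.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}
\hline
from a monitor of size $n$ to & Aceto et al.\ \cite{source} & this paper\\ \hline
det.\ monitor, upper bound, one verdict & $2^{O(2^n)}$ & $2^{O(2^n)}$\\ \hline
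det.\ monitor, upper bound, two verdicts & $2^{2^{O(n)}}$ & $2^{O(2^n)}$\\ \hline
det.\ monitor, lower bound & $2^{2^{\Omega(\sqrt{n\log n})}}$ & $2^{2^{\Omega(n)}}$\\ \hline
DFA, lower bound & $2^{\Omega(\sqrt{n\log n})}$ & $2^{\Omega(n)}$\\ \hline
\end{tabular}
\medskip
\caption{The cost of determinization over a fixed set of at least two actions}
\label{tab:bounds}
\end{table}

\end{document}
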